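# On rational equivalences among special cycles

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In this paper, we construct rational equivalences among special cycles on orthogonal Shimura varieties that are indefinite at two real places. Let $V$ be a quadratic space over a totally real field $F$ of degree $d$, with
$$\operatorname{sig}(V)=(m,2)^{d_+}\times(m+2,0)^{d-d_+}.$$
The special cycles on the associated Shimura variety have codimensions $nd_+$. Kudla [K3] determined the ring that they generate modulo the radical of the intersection pairing.

Much less is known modulo rational equivalence. The generating series of special cycles is expected to be modular with values in the Chow group. For $d_+=1$ there are many results, among them [Bo], [YZZ], [BR] and, for unitary groups, [Ra]. All of them start from relations among divisors. For $d_+>1$ the special cycles are not divisors, and modularity was deduced from the Bloch–Beilinson conjecture in [K2] and [Ma]. The motivating example in [K2] is a quaternionic Shimura surface that has many special points but no special curves on which they could be compared.

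We obtain unconditional results for $F=\mathbb Q(\sqrt5)$ and $d_+=2$.

First, we show that the Hilbert–Siegel modular variety of genus $2$ and level $1$ over $F$ is rationally connected. This sixfold is an orthogonal Shimura variety with $m=3$.

Second, we deduce that its generating series of special cycles of codimension $2$ is modular in the Chow group.

Finally, we transport the resulting relations to *every* quaternionic Shimura surface over $F$, at *every* level. We show that asymptotically all of the relations among special $0$-cycles predicted by modularity do hold. The same is true for Hecke correspondences on Hilbert modular surfaces over $F$ of arbitrary level.

These results fall short of the full conjecture. They concern a single field, and on the surfaces they leave an exceptional set of cycles, of density zero, which we do not show to be finite.

### 1.1. Background

From now on $F=\mathbb Q(\sqrt5)$, $\epsilon=(1+\sqrt5)/2$ and $O=\mathbb Z[\epsilon]$. We write $\operatorname{Tr}$ and $\operatorname{Nm}$ for the trace and norm to $\mathbb Q$, $\mathfrak d$ for the different, and $O_+$ for the totally positive integers. The narrow class number of $F$ is $1$, and every totally positive unit is a square. Varieties are over $\mathbb C$, and Chow groups have rational coefficients.

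Let $(V,Q)$ have signature $(m,2)$ at both real places. Put $G=R_{F/\mathbb Q}\operatorname{GSpin}(V)$, and let $S_K$ be the Shimura variety of level $K\subset G(\mathbb A_f)$. The group $\mathrm{CH}^2(S)=\varinjlim_K\mathrm{CH}^2(S_K)$ is a smooth representation of $G(\mathbb A_f)$, with $K$-invariants $\mathrm{CH}^2(S_K)$.

For totally positive $t\in F$ and a rational valued Schwartz function $\varphi$ on $V(\mathbb A_f)$, let $Z(t,\varphi)=Z_V(t,\varphi)\in\mathrm{CH}^2(S)$ be the weighted special cycle of [K1], [K2]. We set $Z(0,\varphi)=\varphi(0)\,\mathbf c$, where $\mathbf c$ is the top Chern class of the co-tautological bundle, and $Z(t,\varphi)=0$ for all other $t$. The modularity conjecture asserts that
$$\phi(\tau,\varphi)=\sum_t Z(t,\varphi)\,\mathbf q^t \tag{1.1}$$
is a Hilbert modular form of parallel weight $\frac m2+1$.

The class $Z(t,\varphi)$ is linear and $G(\mathbb A_f)$-equivariant in $\varphi$, and it depends only on the restriction of $\varphi$ to $\{Q=t\}$. For totally positive $a$, the scaled space $aV=(V,aQ)$ has the same Shimura variety as $V$, and
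$$Z_{aV}(at,\varphi)=Z_V(t,\varphi),\qquad Z(\alpha^2t,\varphi)=Z(t,\varphi(\alpha\,\cdot))\quad(\alpha\in F^\times). \tag{1.2}$$

If $U$ is totally positive definite, the pullback to the Shimura variety of $V$ is given by
$$\rho^*Z_{V\oplus U}(t,\varphi)=\sum_{w\in U(F)}Z_V\big(t-Q(w),\varphi(\,\cdot+w)\big), \tag{1.3}$$
[K2, Proposition 6.2]. That reference assumes anisotropy, which plays no role in this formula. Indeed, the cycle of a vector $v+w$ is the zero locus of a section of the co-tautological bundle, and the pullback of this section is the section attached to $v$. The latter is regular if $Q(v)$ is totally positive, is zero if $v=0$, and vanishes nowhere otherwise.

### 1.2. Results

Let $\mathbb H$ be the hyperbolic plane, with its standard lattice $\mathbb H(O)$, and put
$$V_0=\mathbb H\oplus\langle1\rangle,\qquad L_0=\mathbb H(O)\oplus O,\qquad \tilde V=\mathbb H\oplus V_0,\qquad \tilde L=\mathbb H(O)\oplus L_0.$$
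Then $\operatorname{GSpin}(\tilde V)=\operatorname{GSp}_4$, and $\tilde K=\operatorname{GSp}_4(\hat O)$ preserves $\tilde L\otimes\hat O$. If $\mathfrak H_n$ denotes the Siegel space of genus $n$, the Shimura variety of level $\tilde K$ is
$$X=\operatorname{Sp}_4(O)\backslash\mathfrak H_2^2 .$$

**Theorem A.** *Every smooth projective model of $X$ is rationally connected.*

**Theorem B.** *The cycle class map $\mathrm{CH}^2(X)\to H^4(X,\mathbb Q)$ is injective. For $V=\tilde V$ and every $\tilde K$-invariant $\varphi$, the series (1.1) is a Hilbert modular form of weight $(\frac52,\frac52)$ with values in $\mathrm{CH}^2(X)$.*

Now suppose that one of the following holds:

- $m=1$, and $V$ is any ternary space of signature $(1,2)$ at both places;
- $m=2$, and $V=(M_2(F),\det)$.

In the first case $S_K$ is a quaternionic or Hilbert modular surface, and the special cycles are sums of CM points. In the second case the special cycles are the Hecke correspondences on Hilbert modular surfaces.

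Fix a lattice $\Lambda\subset V$ with $Q(\Lambda)\subset O$, and any compact open subgroup $K$ preserving $\hat\Lambda=\Lambda\otimes\hat O$. By an *orbit* we mean a $K$-orbit $\omega$ of vectors $x\in\hat\Lambda$ that are primitive at every prime and satisfy $Q(x)=n$ for some $n\in O_+$. We define its cycle and its height by
$$Z(\omega)=Z(n,\varphi_\omega)\in\mathrm{CH}^2(S_K),\qquad h(\omega)=\operatorname{Nm}(n),$$
where $\varphi_\omega$ restricts to the characteristic function of $\omega$ on $\{Q=n\}$. By (1.2), the $Z(\omega)$ and $\mathbf c$ span all special classes of level $K$, and $Z(\omega)$ is unchanged when $\omega$ is multiplied by a unit of $O$. We count orbits up to units.

Call $\omega$ *redundant* if $Z(\omega)$ is rationally equivalent to a linear combination of $\mathbf c$ and of cycles $Z(\omega')$ with $h(\omega')<h(\omega)$.

**Theorem C.** *The number of orbits of height at most $R$ is $\asymp R$, and all but $o(R)$ of them are redundant. In particular,*
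$$\dim_{\mathbb Q}\operatorname{span}\{Z(\omega)\mid h(\omega)\le R\}=o(R).$$

Modularity would imply that this dimension is bounded. Thus the space of predicted relations among the cycles of height at most $R$ has dimension $\asymp R$, and the relations in a subspace of codimension $o(R)$ hold unconditionally.

**Example.** Let $B$ be the quaternion algebra over $F$ ramified exactly at $(2)$ and $(\sqrt5)$, and let $V$ be its space of elements of trace zero. Since $B$ does not descend to $\mathbb Q$, the compact surfaces $S_K$ contain no special curves. This is the situation singled out in [K2]. The geometric genus of $S_K$ tends to infinity as $K$ shrinks. So for small $K$ the group $\mathrm{CH}_0(S_K)$ is infinite dimensional in the sense of Mumford [Mu1], and the recent proof of Bloch's conjecture for $p_g=0$ in [OA] does not apply. Theorem C applies at every level.

### 1.3. Outline of contents

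In Section 2 we prove a slope bound for Hilbert–Siegel modular forms and deduce Theorem A. The use of Fourier–Jacobi coefficients for such bounds is familiar from [Ao] and [BR]. In Section 3 we prove Theorem B by the method of Bloch and Srinivas [BS]. A version of their result for open varieties appears in [Lu], and modularity results on Siegel modular varieties of small genus are surveyed in [GT].

Sections 4 and 5 contain the proof of Theorem C. As in the embedding trick of [YZZ] and [K2], we pull relations back from a larger Shimura variety. That trick uses relations at all levels, whereas ours have level one. To compensate, we use infinitely many embeddings of rescalings of $V$ into $\tilde V$, and we isolate a leading term in each pulled back relation.

## 2. A slope bound and rational curves

### 2.1. Orders of vanishing

All weights are parallel, and $e(z)=e^{2\pi iz}$. For a Fourier series $f=\sum_n a(n)\,e(\operatorname{Tr}n\tau)$ on $\mathfrak H_1^2$, put
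$$\operatorname{ord}f=\min\{\operatorname{Tr}n\mid a(n)\ne0\}.$$
This function is additive on products.

**Lemma 2.1.** *A nonzero modular form $f$ of weight $k$ for $\operatorname{SL}_2(O)$ satisfies $\operatorname{ord}f\le k/5$.*

*Proof.* By Gundlach [Gu], there is a form $\chi_5$ of weight $5$ whose divisor is the orbit of the diagonal, with multiplicity one. Its first normal derivative along the diagonal is a nonzero elliptic modular form of weight $12$, so $\operatorname{ord}\chi_5\le1$.

Suppose that $\operatorname{ord}f>k/5$. The restriction of $f$ to the diagonal has weight $2k$ and order greater than $k/6$, so it vanishes. Hence $f/\chi_5$ is a modular form of weight $k-5$ and order greater than $(k-5)/5$. Repeating this step produces a nonzero form of negative weight, which is impossible. ∎

A modular form $f$ for $\operatorname{Sp}_4(O)$ has a Fourier–Jacobi expansion
$$f\begin{pmatrix}\tau&z\\ z&\tau'\end{pmatrix}=\sum_t\psi_t(\tau,z)\,e(\operatorname{Tr}t\tau'),\qquad \psi_t(\tau,z)=\sum_{n,r}c(n,r,t)\,e(\operatorname{Tr}(n\tau+rz)),$$
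with $n,r,t\in\mathfrak d^{-1}$. Put $\operatorname{ord}f=\min\{\operatorname{Tr}t\mid\psi_t\ne0\}$.

**Proposition 2.2.** *A nonzero modular form $f$ of weight $k$ for $\operatorname{Sp}_4(O)$ satisfies $\operatorname{ord}f\le 3k/10$.*

*Proof.* Let $b=\operatorname{ord}f$, and choose $t$ with $\operatorname{Tr}t=b$ and $\psi_t\ne0$. The support of the Fourier expansion is stable under $\operatorname{SL}_2(O)$. Therefore
$$c(n,r,t)\ne0\quad\Longrightarrow\quad\operatorname{Tr}(n+r\lambda+t\lambda^2)\ge b\quad\text{for all }\lambda\in O. \tag{2.1}$$

Triangulate $F\otimes\mathbb R$ by the $O$-translates of the triangles $(0,1,\epsilon)$ and $(1,\epsilon,1+\epsilon)$. If $x=\sum\alpha_i\lambda_i$ in barycentric coordinates, set
$$\delta(x)=\sum_{i<j}\alpha_i\alpha_j\operatorname{Tr}\big(t(\lambda_i-\lambda_j)^2\big).$$
The function $x\mapsto\operatorname{Tr}(n+rx+tx^2)$ is equal to its linear interpolation between the vertices, minus $\delta(x)$. So (2.1) gives
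$$c(n,r,t)\ne0\quad\Longrightarrow\quad\operatorname{Tr}(n+rx+tx^2)\ge b-\delta(x). \tag{2.2}$$
The edges of each triangle are $\pm1,\pm\epsilon,\pm\epsilon^{-1}$, and the mean of $\alpha_i\alpha_j$ over a triangle is $\frac1{12}$. Since $\epsilon^2+\epsilon^{-2}=3$, the mean of $\delta$ over $(F\otimes\mathbb R)/O$ is
$$\tfrac1{12}\operatorname{Tr}\big(t(1+\epsilon^2+\epsilon^{-2})\big)=\tfrac b3. \tag{2.3}$$

For $(x,y)\in F^2$, put
$$\psi_{x,y}(\tau)=e\big(\operatorname{Tr}t(x^2\tau+xy)\big)\,\psi_t(\tau,x\tau+y).$$
As in [EZ, §1], the transformation law of $\psi_t$ gives $\psi_{x,y}|_k\gamma=\psi_{(x,y)\gamma}$ for $\gamma\in\operatorname{SL}_2(O)$. Changing $(x,y)$ modulo $O^2$ multiplies $\psi_{x,y}$ by a root of unity. By (2.2), $\operatorname{ord}\psi_{x,y}\ge b-\delta(x)$.

Let $p$ be a rational prime inert in $F$. The nonzero points of $(p^{-1}O/O)^2$ form one $\operatorname{SL}_2(O)$-orbit, and they become equidistributed as $p\to\infty$. Since $\psi_t\ne0$, for large $p$ one of the corresponding $\psi_{x,y}$ is nonzero, and hence all of them are. A power of their product is then a nonzero modular form for $\operatorname{SL}_2(O)$. Lemma 2.1 gives
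$$\frac k5\ \ge\ b-\frac1{p^4-1}\sum_{(x,y)\ne0}\delta(x).$$
Letting $p\to\infty$ and using (2.3), we obtain $k/5\ge 2b/3$. ∎

The canonical weight on $X$ is $3$. The inequality that we will use is $\frac3{10}<\frac13$.

### 2.2. A boundary divisor

Let $X^*$ be the Baily–Borel compactification of $X$, and let $\mathcal L$ be the ample $\mathbb Q$-line bundle of forms of weight one. Choose a projective toroidal compactification [AMRT] whose fan contains the ray through $\operatorname{diag}(0,1)\in\operatorname{Sym}_2(O)$. Let $\tilde X$ be a resolution of it on which the reduced exceptional divisor $\mathcal E$ of $\pi:\tilde X\to X^*$ has simple normal crossings. The chosen ray determines a component $D$ of $\mathcal E$.

The corresponding chart is as follows. Write $\tau'=s+\epsilon s'\in F\otimes\mathbb C$ with $s,s'\in\mathbb C$, and put $q=e(s)$ and $\zeta=e(s')$. The divisor $q=0$ is $\mathbb C^\times\times\mathfrak H_1^2\times\mathbb C^2$, with coordinates $(\zeta,\tau,z)$. Its quotient by the Jacobi group is birational to $D$. The number $\operatorname{ord}f$ is the order of vanishing of $f$ in $q$.

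**Lemma 2.3.** *The divisor $D$ is rationally connected.*

*Proof.* Forgetting $\zeta$ gives a dominant rational map from $D$ to the universal Kummer surface
$$\mathcal K=(\operatorname{SL}_2(O)\ltimes O^2)\backslash(\mathfrak H_1^2\times\mathbb C^2).$$
Its general fiber is a rational curve. By [GHS], a fibration with rationally connected base and general fiber has rationally connected total space. So it suffices to show that $\mathcal K$ is unirational.

We use Mestre's form [Me] of Humbert's theorem [Hu]. A point $\beta$ of the rational curve $X_1(5)$ defines an isogeny of elliptic curves of degree $5$. Let $g_\beta$ be the induced map on $x$-coordinates. The genus $2$ curves
$$y^2=g_\beta(x)-\xi$$
have real multiplication by $O$, and this family, with parameters $(\beta,\xi)$, dominates the Hilbert modular surface.

A pair of points $(x_1,y_1),(x_2,y_2)$ on such a curve, taken up to the simultaneous change of sign of $y_1$ and $y_2$, determines a point of its Kummer surface. Putting $w=y_1y_2$, we see that $\mathcal K$ is dominated by the variety
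$$w^2=(g_\beta(x_1)-\xi)(g_\beta(x_2)-\xi).$$
Over the field $\mathbb C(\beta,x_1,x_2)$, this is a conic in $(w,\xi)$ with a rational point at infinity. The variety is therefore rational. ∎

### 2.3. Proof of Theorem A

An element of $\operatorname{Sp}_4(O)$ other than $\pm1$ is noncentral at both real places, so its fixed locus has codimension at least $2$. The boundary of $X^*$ has codimension $4$. Thus $K_{X^*}=3\mathcal L$, and the covers of $X^*$ of neat level are étale in codimension one. These covers are log canonical by [Mu2, Proposition 3.4], and hence so is $X^*$.

It follows that $K_{\tilde X}+\mathcal E-3\pi^*\mathcal L$ is effective, so that $K_{\tilde X}+\mathcal E$ is big. Choose a rational number $\theta\in(0,1)$ such that $K_{\tilde X}+\theta\mathcal E$ is still big, and put
$$\Delta=\theta(\mathcal E-D).$$
The pair $(\tilde X,\Delta)$ is klt.

We claim that $K_{\tilde X}+\Delta$ is not pseudoeffective. Suppose that it is. Then $K_{\tilde X}+\Delta+\frac1{10}\pi^*\mathcal L$ is big, so its $N$-th multiple has a nonzero section for some sufficiently divisible $N$. The map $\pi$ is an isomorphism outside a subset of codimension $2$ in $X^*$. The section therefore has the form $f\,(dZ)^N$, where $f$ is a modular form of weight $\frac{31}{10}N$ and $dZ$ is the standard holomorphic volume form on $\mathfrak H_2^2$.

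Choose a modular form $f_0$ of weight $N/10$ that does not vanish identically on $\pi(D)$. Since $D$ does not occur in $\Delta$, the pluricanonical form $(f/f_0)(dZ)^N$ is regular at the generic point of $D$. Its pullback to the chart is then regular along $q=0$, where $dZ$ has a simple pole. Hence $\operatorname{ord}f\ge N$. But Proposition 2.2 gives $\operatorname{ord}f\le\frac{93}{100}N$. This proves the claim.

By [BCHM, Corollary 1.3.3], a minimal model program for $(\tilde X,\Delta)$ ends with a Mori fiber space $X'\to Y'$. Let $\Delta'$ and $D'$ be the pushforwards of $\Delta$ and $D$. On a general fiber, $-(K_{X'}+\Delta')$ is ample, while $K_{X'}+\Delta'+\theta D'$ is big. So $D'$ meets the general fiber. Thus $D$ dominates $Y'$, and $Y'$ is rationally connected by Lemma 2.3.

The general fiber is a klt log Fano variety, so it is rationally connected by [Zh]. By [GHS], $X'$ is rationally connected, and hence so is $\tilde X$. ∎

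## 3. Cycles of codimension two

Let $Y\to X$ be a Galois congruence cover of neat level, with group $\Gamma$, so that $\mathrm{CH}^2(X)=\mathrm{CH}^2(Y)^\Gamma$. Choose a smooth projective $\Gamma$-equivariant compactification $\bar Y$ that has simple normal crossing boundary and dominates the Baily–Borel compactification $Y^*$. Let $j:\partial\to\bar Y$ be the disjoint union of the boundary components.

**Lemma 3.1.** *The Gysin map $j_*:H^1(\partial,\mathbb Q)\to H^3(\bar Y,\mathbb Q)$ is surjective.*

*Proof.* By [De, 8.2.8], in every degree the image of $j_*$ is the kernel of the restriction to $Y$. By the decomposition theorem, the restriction in degree $3$ factors through $IH^3(Y^*)$. We show that this group vanishes.

By [Lo] and [BC], it is a sum of $(\mathfrak g,K)$-cohomology groups of discrete automorphic representations of $\operatorname{Sp}_4$ over $F$. The trivial representation contributes only in even degrees. By strong approximation, any other representation is nontrivial at both real places. A nontrivial irreducible unitary representation of $\operatorname{Sp}_4(\mathbb R)$ has no cohomology in degrees $0$ and $1$, by [VZ]. The Künneth formula then shows that such representations contribute only in degrees at least $4$. ∎

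**Lemma 3.2.** *A class $z\in\mathrm{CH}^2(\bar Y)^\Gamma$ whose cycle class and rational Abel–Jacobi invariant vanish is zero.*

*Proof.* Let $\Pi$ be the average of the graphs of the elements of $\Gamma$. By Theorem A, $\mathrm{CH}_0(\bar Y)^\Gamma=\mathrm{CH}_0(\bar Y/\Gamma)=\mathbb Q$. So the class $o=\Pi_*[y]$ is independent of the point $y\in\bar Y$.

By [BS, Proposition 1], $\Pi-\bar Y\times o$ is rationally equivalent to a cycle supported on $T\times\bar Y$, for some divisor $T$. Let $i:\tilde T\to\bar Y$ be a resolution of $T$, and lift this cycle to a cycle $\Xi$ on $\tilde T\times\bar Y$. Then
$$z=\Pi^*z=i_*\Xi^*z,\qquad \Xi^*z\in\mathrm{CH}^1(\tilde T).$$
The divisor class $\Xi^*z$ has trivial cycle class and trivial Abel–Jacobi invariant, so it is zero. ∎

*Proof of Theorem B.* Let $z\in\mathrm{CH}^2(Y)^\Gamma$ have trivial class in $H^4(Y,\mathbb Q)$, and extend it to a cycle $\bar z$ on $\bar Y$. The class of $\bar z$ lies in $j_*H^2(\partial,\mathbb Q)$. By semisimplicity of polarized Hodge structures and the Lefschetz $(1,1)$ theorem, it is the class of a cycle supported on the boundary. Subtracting this cycle, we may assume that $\bar z$ is homologically trivial.

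By Lemma 3.1, we may further subtract an element of $j_*\operatorname{Pic}^0(\partial)_{\mathbb Q}$ so that the Abel–Jacobi invariant vanishes. The $\Gamma$-average of $\bar z$ is now zero by Lemma 3.2, and it restricts to $z$. This proves injectivity.

The image of (1.1) in cohomology is modular by the theorem of Kudla and Millson [KM], which allows noncompact quotients. See [K2, §5] and [Ga] for its form with several indefinite places. By injectivity, every linear functional on $\mathrm{CH}^2(X)$ factors through cohomology, and the second assertion follows. ∎

Call a compact open $\hat O$-submodule $M\subset\tilde V(\mathbb A_f)$ *admissible* if $M_{\mathfrak p}\simeq\tilde L_{\mathfrak p}$ for every prime $\mathfrak p$. As $\dim\tilde V$ is odd, the admissible lattices form a single orbit under $\operatorname{GSpin}(\tilde V)(\mathbb A_f)$. Write $1_M$ for the characteristic function of $M$. Since $\mathrm{CH}^2(X)$ is finite dimensional, equivariance gives the following statement, which is all that we use below.

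**Corollary 3.3.** *There are totally positive elements $t_1,\dots,t_r$ such that, for every admissible $M$ and every totally positive $t$, the class $Z_{\tilde V}(t,1_M)$ is a linear combination of the classes $Z_{\tilde V}(t_i,1_M)$.*

## 4. Relations in lower dimensions

Let $V$, $\Lambda$ and $K$ be as in Theorem C. We will show that, for all $n\in O_+$ outside a set of density zero, every orbit with $Q=n$ is redundant. Densities are computed by ordering by norm the elements of $O_+$ in a fundamental cone for the totally positive units.

We may shrink $K$. Indeed, an orbit for $K$ is a finite union of orbits of the same height for any open subgroup, and relations can be averaged over $K$.

### 4.1. Orbits

After shrinking $K$, we can choose an even positive integer $\nu$, with set of prime divisors $P$ in $O$, such that $K=K_P\prod_{\mathfrak p\notin P}K_{\mathfrak p}$, and such that for $\mathfrak p\notin P$ the lattice $\Lambda_{\mathfrak p}$ is unimodular and $K_{\mathfrak p}=\operatorname{GSpin}(\Lambda_{\mathfrak p})$. A subscript $P$ denotes the product over the primes in $P$. For $\mathfrak p\notin P$, the lattice $\Lambda_{\mathfrak p}$ has primitive vectors with any given value of $Q$ in $O_{\mathfrak p}$, and they form one $K_{\mathfrak p}$-orbit by Witt's theorem.

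**Lemma 4.1.** *There is a power $\mu$ of $\nu$, divisible by $4$, such that any two primitive vectors of $\Lambda_P$ that are congruent modulo $\mu$ and have the same value of $Q$ lie in the same $K_P$-orbit.*

*Proof.* Let $x$ be primitive, and choose $y$ with $(x,y)\in F_P^\times$. The map $(k,s)\mapsto k(x+sy)$ is a submersion at $(1,0)$, and $s\mapsto Q(x+sy)$ is injective near $0$. So $x$ has a neighborhood in which vectors with equal values of $Q$ are $K_P$-conjugate. The lemma follows because the set of primitive vectors is compact. ∎

In particular, the number of orbits with $Q=n$ is bounded independently of $n$.

Fix a primitive vector $x_0\in\Lambda_P$ with $Q(x_0)\in F_P^\times$, and put
$$\mathcal N=\{\lambda^2Q(x_0)\mid\lambda\in1+\mu O_P\}.$$
This set is compact and open. For $n\in O_+\cap\mathcal N$, Lemma 4.1 shows that there is exactly one orbit $\omega(n)$ with $Q=n$ that meets $x_0+\mu\Lambda_P$ at $P$. Together with the previous remark, this proves that the number of orbits of height at most $R$ is $\asymp R$.

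The sets $(1+\mu O_P)K_P\,x_0$ are open. By compactness, finitely many choices of $x_0$ account for all orbits with $\operatorname{ord}_{\mathfrak p}n\le k$ for every $\mathfrak p\in P$. The density of the remaining $n$ tends to $0$ as $k\to\infty$. So Theorem C follows from the next statement.

**Proposition 4.2.** *For fixed $x_0$, the orbit $\omega(n)$ is redundant for all $n\in O_+\cap\mathcal N$ outside a set of density zero.*

### 4.2. A criterion for redundancy

For $e\in O_+$, let $W=V\oplus Fu$ be the orthogonal sum with $Q(u)=e$. Suppose that we are given a totally positive element $a$, a totally positive definite space $U$ of dimension $2-m$, and an isometry
$$aW\oplus U\simeq\tilde V. \tag{4.1}$$

**Lemma 4.3.** *Let $n\in O_+\cap\mathcal N$, and let $M$ be an admissible lattice. Assume the following.*

1. *The $V$-component of every vector of $M$ lies in $\hat\Lambda$.*
2. *If $v+su\in M\cap W(\mathbb A_f)$, then $s\in\hat O$ and $v_P\equiv s_Px_0\pmod{\mu\Lambda_P}$.*
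3. *There is a primitive $v\in\hat\Lambda$ with $Q(v)=n$ and $v+u\in M$.*
4. *The ratio of the two real conjugates of $e/n$ lies strictly between $\frac23$ and $\frac32$.*
5. *Every nonzero $w\in U(F)$ in the projection of $M$ satisfies $\operatorname{Nm}(Q(w)/a)>3\operatorname{Nm}(e)$.*
6. *$\operatorname{Nm}(n+e)<16\operatorname{Nm}(n)$, and $\operatorname{Nm}(t_i/a)<\operatorname{Nm}(n)$ for all $i$.*

*Then $\omega(n)$ is redundant.*

*Proof.* Call a class in $\mathrm{CH}^2(S)$ *low* if its $K$-average lies in the span of $\mathbf c$ and the $Z(\omega')$ with $h(\omega')<\operatorname{Nm}(n)$. Let $n'$ be totally positive. A vector of $\hat\Lambda$ with $Q=n'$ is $\alpha$ times a primitive vector, for some $\alpha\in O$. By (1.2), it contributes to an orbit of height $\operatorname{Nm}(n')/\operatorname{Nm}(\alpha)^2$. In particular, $Z(n',\varphi)$ is low if $\varphi$ is supported in $\hat\Lambda$ and $\operatorname{Nm}(n')<\operatorname{Nm}(n)$.

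For $s\in F$ and $w\in U(F)$, let
$$M(s,w)=\{v\in V(\mathbb A_f)\mid v+su+w\in M\}.$$
By (1), this set is contained in $\hat\Lambda$. Formulas (1.2) and (1.3) give
$$\rho^*Z_{\tilde V}(t,1_M)=\sum_{s,w}Z_V\Big(\frac ta-es^2-\frac{Q(w)}a,\ 1_{M(s,w)}\Big). \tag{4.2}$$
For $t=t_i$, every term is low by (6). By Corollary 3.3, the sum (4.2) is therefore low for every totally positive $t$.

Take $t=a(n+e)$. The term $(s,w)$ has index $n-\xi$, where
$$\xi=e(s^2-1)+Q(w)/a.$$
If $n-\xi$ is not totally positive, the term is a multiple of $\mathbf c$. Otherwise, the inequality of arithmetic and geometric means gives
$$\operatorname{Nm}(n-\xi)\le\operatorname{Nm}(n)\big(1-\tfrac12\operatorname{Tr}(\xi/n)\big)^2,$$
and the expression in parentheses is positive. So the term is low whenever $\operatorname{Tr}(\xi/n)>0$. We consider three cases.

- If $w\ne0$, then (5) and (4) give
$$\operatorname{Tr}\frac{Q(w)}{an}\ge2\operatorname{Nm}\Big(\frac{Q(w)}{an}\Big)^{1/2}>3\operatorname{Nm}\Big(\frac en\Big)^{1/2}>\operatorname{Tr}\frac en .$$
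Hence the term is low.
- If $w=0$ and $s\ne0,\pm1$, then $s\in O$ by (2), so $\operatorname{Tr}(s^2)\ge3$. By (4), $\operatorname{Tr}(es^2/n)>\operatorname{Tr}(e/n)$, and the term is low.
- If $w=0$ and $s=0$, then $M(0,0)\subset2\hat\Lambda$ by (2). The orbits that occur have height at most $\operatorname{Nm}(n+e)/16$, so the term is low by (6).

The two remaining terms have $(s,w)=(\pm1,0)$, and they are equal by (1.2). Hence $Z_V(n,1_{M(1,0)})$ is low.

The imprimitive vectors of $M(1,0)$ with $Q=n$ make a low contribution. By (2), the primitive ones all lie in $\omega(n)$, and by (3) there is at least one. Since $M(1,0)$ is open, the $K$-average of $1_{M(1,0)}$ takes a positive constant value on $\omega(n)$. Thus a positive multiple of $Z(\omega(n))$ is low. ∎

## 5. Construction of admissible lattices

### 5.1. The primes in $P$

For $\mathfrak p\in P$, let $V'_{\mathfrak p}$ be the orthogonal complement of $x_0$ in $V_{\mathfrak p}$. There are a scalar $a_{\mathfrak p}\in F_{\mathfrak p}^\times$ and an isometric embedding
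$$\iota_{\mathfrak p}:a_{\mathfrak p}V'_{\mathfrak p}\longrightarrow V_{0,\mathfrak p}.$$
Indeed, if $m=2$, then $V'_{\mathfrak p}\simeq\mathbb H\oplus\langle-Q(x_0)\rangle$, and we take $a_{\mathfrak p}=-Q(x_0)^{-1}$. If $m=1$, then $V'_{\mathfrak p}$ is similar to some $\langle1,-b\rangle$, and $V_0\simeq\langle1,-b,b\rangle$.

Replace $(a_{\mathfrak p},\iota_{\mathfrak p})$ by $(\nu^{-2j}a_{\mathfrak p},\nu^{-j}\iota_{\mathfrak p})$. This multiplies by $\nu^j$ the orthogonal projection $\operatorname{pr}(L_{0,\mathfrak p})$, viewed in $V'_{\mathfrak p}$. Fix $j$ so large that, for all $\mathfrak p\in P$,
$$\operatorname{pr}(L_{0,\mathfrak p})\subset\mu\Lambda_{\mathfrak p},\qquad (4Q(x_0)a_{\mathfrak p})^{-1}\in\mu O_{\mathfrak p}. \tag{5.1}$$
Put $A=\prod_{\mathfrak p\in P}a_{\mathfrak p}^{-1}O_{\mathfrak p}$. By (5.1), $\mathcal N$ is a finite union of cosets of $A$.

**Lemma 5.1.** *Suppose that $n$ and $-e$ lie in the same coset of $A$ in $\mathcal N$. Suppose also that (4.1) holds, with $a\in a_{\mathfrak p}(O_{\mathfrak p}^\times)^2$ for all $\mathfrak p\in P$. Then for each $\mathfrak p\in P$ there is a lattice $M_{\mathfrak p}\simeq\tilde L_{\mathfrak p}$ that satisfies conditions (1), (2) and (3) of Lemma 4.3 at $\mathfrak p$. The values of $Q$ on its projection to $U_{\mathfrak p}$ are bounded independently of $n$, $e$ and $a$.*

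*Proof.* Choose $x\in(1+\mu O_{\mathfrak p})x_0$ with $Q(x)=-e$. The vectors
$$z=u+x,\qquad z'=\frac{u-x}{4ea}$$
form a hyperbolic pair in $aW_{\mathfrak p}$, with orthogonal complement $aV'_{\mathfrak p}$. A unit multiple of $\iota_{\mathfrak p}$ embeds $aV'_{\mathfrak p}$ in $V_{0,\mathfrak p}$. By Witt cancellation, this embedding extends to an isometry $aV'_{\mathfrak p}\oplus U_{\mathfrak p}\simeq V_{0,\mathfrak p}$. Using this isometry, put
$$M_{\mathfrak p}=O_{\mathfrak p}z\oplus O_{\mathfrak p}z'\oplus L_{0,\mathfrak p}.$$
Conditions (1) and (2) follow from (5.1). The values of $Q$ on the projection to $U_{\mathfrak p}$ depend only on $\iota_{\mathfrak p}$.

For (3), choose $\lambda\in1+\mu O_{\mathfrak p}$ with $Q(\lambda x)=n$. Then $1-\lambda^2=(n+e)/e$, and
$$\lambda x+u=\frac{1+\lambda}2\,z+\frac{2a(n+e)}{1+\lambda}\,z'.$$
Here $(1+\lambda)/2$ is a unit and $a(n+e)\in O_{\mathfrak p}$. So $\lambda x+u\in M_{\mathfrak p}$. ∎

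Divide the fundamental cone into finitely many subcones, so narrow that condition (4) holds whenever $e$ and $n$ lie in the same one. Fix one such cone $\mathcal C$ and one coset $n_0+A\subset\mathcal N$. It suffices to prove Proposition 4.2 for $n$ in
$$\mathcal B=O_+\cap\mathcal C\cap(n_0+A).$$

Call $e\in O_+\cap\mathcal C$ *suitable* if $-e\in n_0+A$ and the part of $(e)$ prime to $P$ is a prime ideal. By Hecke's theorem on prime elements in residue classes and sectors [He], the prime ideals that arise in this way have positive density.

In each of the two cases below, we construct a set $\mathcal S$ of primes $\mathfrak l\notin P$, of positive density, and a residue class modulo each $\mathfrak l\in\mathcal S$, with the following property:

$(*)$ For each $\mathfrak l\in\mathcal S$, the orbit $\omega(n)$ is redundant for all but finitely many $n\in\mathcal B$ in the chosen class modulo $\mathfrak l$.

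We use the following observation in both cases. Let $\Lambda'$ be a split unimodular lattice of rank $4$ over $O_{\mathfrak l}$, let $y\in\Lambda'$ be primitive with $Q(y)\in\mathfrak l$, and suppose that $\operatorname{ord}_{\mathfrak l}a=-1$. The reduction of $y$ lies in an isotropic plane of $\Lambda'/\mathfrak l\Lambda'$. The preimage $\Lambda'[y]$ of such a plane is a sublattice that contains $y$ and is unimodular for $aQ$.

### 5.2. The case $m=2$

Let $\mathcal S$ be the set of primes arising from suitable elements. For $\mathfrak l\in\mathcal S$, choose a corresponding $e$ and put $a=\nu^{-2j}/e$. Then $a\in a_{\mathfrak p}(O_{\mathfrak p}^\times)^2$ for $\mathfrak p\in P$, and
$$aW\simeq\mathbb H\oplus\mathbb H\oplus\langle1\rangle=\tilde V.$$

Let $n\in\mathcal B$ be divisible by $\mathfrak l$. Define $M$ as follows.

- At $P$, take the lattices of Lemma 5.1.
- At $\mathfrak l$, choose a primitive $v\in\Lambda_{\mathfrak l}$ with $Q(v)=n$, and take $M_{\mathfrak l}=\Lambda_{\mathfrak l}[v]\oplus O_{\mathfrak l}u$.
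- At all other primes, take $M_{\mathfrak p}=\Lambda_{\mathfrak p}\oplus O_{\mathfrak p}u$.

Outside $P$ these lattices are unimodular for $aQ$, so $M$ is admissible. Conditions (1)–(4) hold by construction, and (5) is empty because $U=0$. Condition (6) holds for all but finitely many $n$, since $e$ and $a$ depend only on $\mathfrak l$. This proves $(*)$ for the class $n\equiv0\pmod{\mathfrak l}$.

### 5.3. The case $m=1$

Fix one suitable $e$, and let $\mathfrak q$ be its prime factor outside $P$. The quaternary space $W$ is isotropic at the real places. It is isotropic outside $P$ because $V$ is, and at $P$ because $V_P$ represents $-e$. By the Hasse–Minkowski theorem,
$$W=\mathbb H\oplus W_2,\qquad a_0W_2\simeq\langle1,-b\rangle$$
for some $a_0,b\in F^\times$.

The element $b$ is totally positive, since $W_2$ has signature $(1,1)$ at both places. The algebra $E=F(\sqrt b)$ is a field, and the only prime outside $P$ that ramifies in it is $\mathfrak q$. Put $U=\langle b\rangle$. Then (4.1) holds for every totally positive $a\in a_0N_{E/F}(E^\times)$.

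*Choice of $a$.* For $\mathfrak p\in P$, Witt cancellation gives $V'_{\mathfrak p}\simeq W_{2,\mathfrak p}$. Comparing discriminants, we see that the complement of the image of $\iota_{\mathfrak p}$ is $\langle b\rangle$. Hence $a_{\mathfrak p}W_{2,\mathfrak p}\simeq\langle1,-b\rangle$, and $a_{\mathfrak p}/a_0$ is a local norm. By weak approximation in $E$, we may multiply $a_0$ by a global norm so that it is totally positive and lies in $a_{\mathfrak p}(O_{\mathfrak p}^\times)^2$ for all $\mathfrak p\in P$.

If $\mathfrak p\notin P$ is inert in $E$, then $W_{2,\mathfrak p}$ is anisotropic and contains a unimodular lattice, so $\operatorname{ord}_{\mathfrak p}a_0$ is even. The part of $(a_0)$ prime to $P$ is therefore the norm of a fractional ideal $\mathfrak b$ of $E$ prime to $P$.

Let $\mathfrak L$ be a prime of $E$, split over $F$, in the narrow ray class of $\mathfrak b^{-1}$ modulo a high power of $\nu$. Write $\mathfrak b\mathfrak L=(\beta)$, where $\beta$ is totally positive and close to $1$ at $P$. Put
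$$a=a_0/N_{E/F}(\beta),\qquad \mathfrak l=N_{E/F}(\mathfrak L).$$
Then $a$ satisfies the hypotheses of Lemma 5.1, and the part of $(a)$ prime to $P$ is $\mathfrak l^{-1}$. The primes $\mathfrak l$ obtained in this way form a set $\mathcal S$ of positive density.

*Choice of $M$.* Let $n\in\mathcal B$ satisfy $n\equiv-e\pmod{\mathfrak l}$. At $P$, take the lattices of Lemma 5.1.

Since $\mathfrak l$ splits in $E$, the lattice $\Lambda'=\Lambda_{\mathfrak l}\oplus O_{\mathfrak l}u$ is split and unimodular. Choose a primitive $v\in\Lambda_{\mathfrak l}$ with $Q(v)=n$. Let $M_{\mathfrak l}$ be the sum of $\Lambda'[v+u]$ and the unimodular lattice of $U_{\mathfrak l}$.

At any other prime $\mathfrak p$, the lattice $\Lambda_{\mathfrak p}\oplus O_{\mathfrak p}u$ has discriminant of valuation at most $1$. It is therefore a maximal integral lattice in $aW_{\mathfrak p}$. Let $M_{\mathfrak p}$ be a maximal integral lattice of $\tilde V_{\mathfrak p}$ containing it. All maximal lattices are isometric, so $M_{\mathfrak p}\simeq\tilde L_{\mathfrak p}$. By maximality,
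$$M_{\mathfrak p}\cap W_{\mathfrak p}=\Lambda_{\mathfrak p}\oplus O_{\mathfrak p}u.$$
The unimodular lattice $\Lambda_{\mathfrak p}$ is an orthogonal summand of $M_{\mathfrak p}$. If $v+su+w\in M_{\mathfrak p}$, then pairing with $u$ gives $es\in O_{\mathfrak p}$, and hence $Q(w)\in e^{-1}O_{\mathfrak p}$.

Thus $M$ is admissible and satisfies (1)–(4). Moreover, there is a positive integer $C$, independent of $\mathfrak l$ and $n$, such that $CQ(w)\in O$ for every $w\in U(F)$ in the projection of $M$. So $\operatorname{Nm}Q(w)\ge C^{-2}$ when $w\ne0$. Since $\operatorname{Nm}(1/a)$ is a fixed constant times $\operatorname{Nm}\mathfrak l$, condition (5) holds after we remove finitely many primes from $\mathcal S$.

For each remaining $\mathfrak l$, condition (6) holds for all but finitely many $n$. This proves $(*)$ for the class $n\equiv-e\pmod{\mathfrak l}$.

### 5.4. End of the proof

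Let $\mathcal S_0\subset\mathcal S$ be finite. The set $\mathcal B$ is equidistributed modulo the product of the primes in $\mathcal S_0$. By $(*)$, the elements $n\in\mathcal B$ for which $\omega(n)$ is not redundant have upper density at most
$$\prod_{\mathfrak l\in\mathcal S_0}\Big(1-\frac1{\operatorname{Nm}\mathfrak l}\Big).$$
Since $\mathcal S$ has positive density, this product tends to $0$ as $\mathcal S_0$ exhausts $\mathcal S$. This proves Proposition 4.2, and hence Theorem C. ∎
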